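\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{den}{Definition}
\newtheorem*{axm}{Axiom}
\newtheorem{prn}{Proposition}
\newtheorem{lea}{Lemma}
\newtheorem{coy}{Corollary}
\newtheorem{rek}{Remark}
\def\Z{\mathbb Z}
\def\tr{\operatorname{tr}}

\begin{document}
\title{The Yang-Baxter paradox in the thermodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Does the Yang-Baxter equation guarantee that the free energy of a lattice model can be calculated? It is shown that it does not. Every square-lattice vertex model $W$ yields a regular solution $R(u)=P+uW$ of the Yang-Baxter equation. Its free energy is proved to be $g(\kappa u)$, where $\kappa$ is the partition function per site of $W$ and $g$ is an explicit increasing function. Consequently there is an $R$-matrix with non-negative integer coefficients whose free energy is a non-computable number at every rational $u>0$. The ground-state energy per site of its non-self-adjoint Hamiltonian is also non-computable. Unlike the paradox of Links, this conclusion needs no postulate that some operator is unsolvable.
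\end{abstract}

\section{Introduction}

The classic exact solutions of statistical mechanics are calculations of a free energy. This is so for the Ising model \cite{onsager}, for square ice \cite{lieb}, and for the eight-vertex and hard hexagon models \cite{bax}. Each of these has commuting transfer matrices arising from the Yang-Baxter equation \cite{bax,yang}. Hard squares and the Ising model in a magnetic field are regarded as non-integrable, and remain unsolved, e.g.\ see \cite{assis}. This record has encouraged the use of {\it integrable} and {\it exactly-solvable} as synonyms, although neither term has an agreed definition \cite{cm}.

Links \cite{links} challenged the identification. He placed an arbitrary Hermitian matrix in the one-particle sector of an integrable bosonic Hamiltonian. He concluded that integrability cannot define exact-solvability, provided that some finite Hermitian matrix is postulated not to be exactly-solvable. As he observed, the contradiction disappears when that postulate is dropped. Recently Pozsgay \cite{pozsgay} constructed a homogeneous integrable spin chain containing an arbitrary two-site unitary gate, and found Wigner-Dyson statistics in selected sectors. He proved that the gate enters the spectrum only through a boundary twist of the Heisenberg chain. The energy and free energy per site are therefore those of a solved model. Both works leave open whether the Yang-Baxter equation always gives access to bulk quantities, which are what an exact solution is usually asked to provide.

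That question is answered here in the negative, without any postulate of unsolvability. Every vertex model is embedded in an integrable one in such a way that the two free energies determine one another, at every positive value of the spectral parameter. It follows that integrable models with rational weights attain {\it every} free energy that is attained by any vertex model with rational weights. These values are shown to be precisely the lower semicomputable numbers, and some of them cannot be evaluated by any algorithm. Non-computability is familiar for tilings \cite{berger,hm} and for specially designed Hamiltonians \cite{bcw,cpw}. Here it occurs for a regular $R$-matrix of difference form, with periodic boundary conditions.

Definitions are collected in Sect.~2, along with the five-vertex model that serves as a point of reference. The integrable models are introduced in Sect.~3, where their free energies and ground-state energies are found. Sect.~4 draws the consequences for exact-solvability, and shows that the examples are necessarily not self-adjoint. Sect.~5 contains a discussion, and a tiling construction is deferred to the Appendix.

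\section{Preliminaries}

\begin{den}
A {\rm vertex model} $W$ consists of finite sets $X$, $Y$ and weights $W(x,y;x',y')\geq0$, with $x,x'\in X$ and $y,y'\in Y$. The arguments are the states on the west, south, east and north edges of a vertex. The model is {\rm rational} if all weights are rational. For a sublattice $\Lambda\subset\Z^2$ of finite index $|\Lambda|$, the {\rm partition function} $Z(W;\Lambda)$ is the sum, over all assignments of states to the edges of the torus $\Z^2/\Lambda$, of the product of the vertex weights. For $\Lambda=N\Z\times M\Z$ it is written $Z_{N,M}(W)$.
\end{den}

Set $d=|X|+|Y|$. The weights define an operator
\[
W|x,y\rangle=\sum_{x',y'}W(x,y;x',y')|x',y'\rangle,
\]
and $Z_{N,M}(W)=\tr t_N^M$ for the transfer matrix $t_N=\tr_0(W_{0N}\cdots W_{01})$.

\begin{den}
The {\rm partition function per site} and the {\rm free energy} are
\[
\kappa(W)=\limsup_{N,M\to\infty}Z_{N,M}(W)^{1/NM},\qquad f(W)=\log\kappa(W).
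\]
The model {\rm has a thermodynamic limit} if the limit superior is a limit, with $N$ and $M$ tending to infinity independently.
\end{den}

\begin{rek}\label{radius}
The spectral radius of any matrix $A$ is $\rho(A)=\limsup_k|\tr A^k|^{1/k}$. Together with $Z_{N,M}\leq d^N\rho(t_N)^M$, this gives $\kappa=\limsup_N\rho(t_N)^{1/N}$. If the model has a thermodynamic limit then $\rho(t_N)^{1/N}\to\kappa$.
\end{rek}

\begin{lea}\label{cut}
Let $\Lambda$ have basis $v_1,v_2$, and put $\ell=\|v_1\|_1+\|v_2\|_1$. Every sublattice $\Lambda'\subset\Lambda$ of finite index satisfies
\[
Z(W;\Lambda')\geq\left(d^{-\ell}Z(W;\Lambda)\right)^{[\Lambda:\Lambda']}.
\]
\end{lea}
\begin{proof}
Cover the plane by the $\Lambda$-translates of a parallelogram with sides $v_1,v_2$, in general position. Modulo $\Lambda$, the sides cut at most $\ell$ edges. Fix a $\Lambda$-periodic assignment $\sigma$ of states to the cut edges. The sums inside different parallelograms are then independent and have a common value $Z_\sigma$. Hence $Z(W;\Lambda)\leq d^\ell\max_\sigma Z_\sigma$, while $Z(W;\Lambda')\geq Z_\sigma^{[\Lambda:\Lambda']}$ for every $\sigma$.
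\end{proof}

Taking $\Lambda'=L\Z^2$, with $L$ a large multiple of $|\Lambda|$, yields
\begin{equation}
Z(W;\Lambda)\leq d^{\ell}\kappa(W)^{|\Lambda|}. \label{upper}
\end{equation}
In particular
\begin{equation}
\kappa(W)=\sup_{N,M}\left(d^{-N-M}Z_{N,M}(W)\right)^{1/NM}. \label{sup}
\end{equation}
For $0<\kappa'<\kappa(W)$, call a pair $(p,q)$ {\it good} if $d^{-p-q}Z_{p,q}(W)\geq(\kappa')^{pq}$. Good pairs exist by (\ref{sup}). If $W$ has a thermodynamic limit, every pair with $p$ and $q$ large enough is good. For a good pair, Lemma \ref{cut} gives
\begin{equation}
Z(W;\Lambda)\geq(\kappa')^{|\Lambda|}\qquad\text{whenever }\Lambda\subset p\Z\times q\Z. \label{lower}
\end{equation}

\begin{den}\label{ybint}
Let $V$ be finite-dimensional and let $P$ be the permutation operator on $V\otimes V$. A {\rm regular $R$-matrix} is an analytic function $R(u)\in{\rm End}(V\otimes V)$ with $R(0)=P$ and
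\begin{equation}
R_{12}(u)R_{13}(u+v)R_{23}(v)=R_{23}(v)R_{13}(u+v)R_{12}(u). \label{ybe}
\end{equation}
A vertex model is {\rm Yang-Baxter integrable} if its weights are proportional to the entries of a value of a regular $R$-matrix. With $t_N(u)$ the transfer matrix of $R(u)$, the Hamiltonian $H_N=-t_N(0)^{-1}t_N'(0)$ is also called Yang-Baxter integrable.
\end{den}

\begin{rek}
This is the standard notion, e.g.\ see \cite{bax,ssi}. It implies $[t_N(u),t_N(v)]=0$, and the logarithmic derivatives of $t_N(u)$ at $u=0$ are local conserved operators. The definition in \cite{links} asks only for a commuting family, with no requirement of regularity or locality.
\end{rek}

\begin{den}
A real number is {\rm computable} if an algorithm returns, for each $k$, a rational number within $1/k$ of it. It is {\rm lower semicomputable} if it is the limit of a non-decreasing sequence of rational numbers generated by an algorithm.
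\end{den}

There are lower semicomputable numbers that are not computable \cite{specker}. Chaitin's halting probability $\Omega$ is an example \cite{chaitin}.

\subsection{The free-fermion five-vertex model}

Give each edge of the $N\times M$ torus a {\it type}, $\mathsf X$ or $\mathsf Y$. A vertex is a {\it turn} if its north edge has the type of its west edge and its east edge has the type of its south edge. It is a {\it crossing} if both horizontal edges have type $\mathsf X$ and both vertical edges have type $\mathsf Y$. A {\it pattern} is an assignment of types in which every vertex is a turn or a crossing.

Types are conserved at each vertex. So every row of vertical edges contains the same number $n$ of $\mathsf X$-edges, and every column of horizontal edges contains the same number $m$ of $\mathsf Y$-edges. Each of the $N(M-m)$ horizontal $\mathsf X$-edges leaves either a crossing or a turn whose south edge is one of the $Mn$ vertical $\mathsf X$-edges. The number of crossings is therefore
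\[
K=NM-Nm-Mn .
\]
Let $c_{N,M}(n,m)$ count the patterns with given $n$ and $m$, and set
\[
Z^0_{N,M}(z)=\sum_{n,m}c_{N,M}(n,m)z^K .
\]
This five-vertex model is equivalent to dimers on the honeycomb lattice. Its free energy is known \cite{kos,wu} to be
\begin{equation}
g(z)=\frac2\pi\int_0^{\pi/2}\log\max(z,2\sin\theta)\,d\theta
=\begin{cases}\displaystyle\frac2\pi\int_0^{z/2}\frac{\arcsin s}{s}\,ds, & 0\leq z\leq2,\\[2mm] \log z,& z\geq2.\end{cases} \label{g}
\end{equation}
The function $g$ is an increasing bijection of $[0,\infty)$, and $g(z)>\max(0,\log z)$ for $0<z<2$. It can be evaluated to any accuracy, and so can $g^{-1}$, by bisection. The following finite-size form of the result will be needed.

\begin{lea}\label{five}
For all $z\geq0$ and all $N,M$,
\[
e^{NMg(z)}\leq Z^0_{N,M}(z)\leq2^{N+M}e^{NMg(z)}.
\]
\end{lea}
\begin{proof}
Form a directed graph whose nodes are the edges of the torus. At each vertex draw the arcs south$\to$east and west$\to$north with weight 1, and west$\to$east with weight $z$. Through their $\mathsf X$-edges, patterns correspond bijectively to families of disjoint directed cycles.

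The graph is embedded in the torus and all arcs advance north or east. The cycles of a family are therefore non-contractible and share one primitive homology class. Their total class is $(M-m,n)$, so their number is $\gcd(M-m,n)$, which depends only on $n$ and $m$.

Multiply the weight of an arc by $\xi$ or $\eta$ according as it ends on a horizontal or a vertical edge, and let $A$ be the weighted adjacency matrix. Evaluating $\det(I-A)$ by Fourier transform, and also by expansion in cycles, gives
\[
\prod_{\alpha^N=1}\prod_{\gamma^M=1}(1-z\alpha\xi-\alpha\gamma\xi\eta)=Q(\xi^N,\eta^M),
\]
where $Q(\xi,\eta)=\sum_{n,m}\pm c_{N,M}(n,m)z^K\xi^{M-m}\eta^n$. By Jensen's formula, the logarithm of the modulus of each factor has mean $g(z)$ over $|\xi|=|\eta|=1$. Thus $\log|Q|$ has mean $\mu=NMg(z)$. For a polynomial of degrees at most $M$ and $N$ in its two variables, Mahler's inequalities \cite{mahler} state that the sum of the moduli of the coefficients lies between $e^\mu$ and $2^{N+M}e^\mu$. Here that sum is $Z^0_{N,M}(z)$.
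\end{proof}

\section{A class of Yang-Baxter integrable vertex models}

Let $W$ be any vertex model, with $X$ and $Y$ taken to be disjoint. Set $V=\mathbb C^X\oplus\mathbb C^Y$. Extend $W$ to $V\otimes V$ by letting it vanish on the three summands other than $\mathbb C^X\otimes\mathbb C^Y$.

\begin{prn}\label{ybi}
The operator
\begin{equation}
R(u)=P+uW \label{rmat}
\end{equation}
is a regular $R$-matrix, and is invertible for all $u$.
\end{prn}
\begin{proof}
Write $PR(u)=I+uE$ with $E=PW$. The operator $E$ sends types $\mathsf{XY}$ to $\mathsf{YX}$ and annihilates the other three pairs of types. So $E^2=0$, and $I-uE$ is the inverse of $I+uE$.

On $V^{\otimes3}$, a non-zero image of $E_{23}E_{12}$ has types $\mathsf{YYX}$, and a non-zero image of $E_{12}E_{23}$ has types $\mathsf{YXX}$. Hence
\[
E_{12}E_{23}E_{12}=E_{23}E_{12}E_{23}=0.
\]
Eq.\ (\ref{ybe}) is equivalent to
\begin{multline*}
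(I+uE_{12})(I+(u+v)E_{23})(I+vE_{12})\\=(I+vE_{23})(I+(u+v)E_{12})(I+uE_{23}),
\end{multline*}
and both sides equal $I+(u+v)(E_{12}+E_{23}+uE_{12}E_{23}+vE_{23}E_{12})$.
\end{proof}

\begin{rek}
The Baxterisation $I+uE$ is that of the nil-Coxeter algebra \cite{fk}. Two types with internal states appear in the XXC models \cite{maass}, and the observation that two types leave the internal scattering unconstrained is made in \cite{pozsgay}. There the exchange $\mathsf{XY}\to\mathsf{YX}$ is accompanied by its inverse. In (\ref{rmat}) the inverse exchange is absent. This allows $W$ to be singular and to have arbitrary non-negative entries, and it is what lets $W$ reach the bulk.
\end{rek}

For $u\geq0$, the operator $R(u)$ is itself a vertex model, with state set $X\cup Y$ on all edges. The types of a configuration of non-zero weight form a pattern, in which $P$ acts at the turns and $uW$ at the crossings. Define
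\[
\Lambda_{n,m}=\Z(N-n,-n)+\Z(-m,M-m).
\]
The two generators have determinant $K$, and their $\ell^1$-norms are $N$ and $M$.

\begin{lea}\label{factor}
The configurations of $R(u)$ with a given pattern having $K>0$ crossings have total weight $u^KZ(W;\Lambda_{n,m})$. Consequently
\begin{equation}
Z_{N,M}(R(u))=d^{\gcd(N,M)}+\sum_{n,m:\,K>0}c_{N,M}(n,m)\,u^KZ(W;\Lambda_{n,m}). \label{decomp}
\end{equation}
\end{lea}
\begin{proof}
Lift the pattern to the plane. Join its edges into {\it strands}, which go straight through crossings, and go west$\to$north and south$\to$east at turns. Since $P$ transmits states unchanged, the state is constant on each segment of a strand between consecutive crossings. It is enough to show that the crossings and segments form a copy of the square lattice, with period lattice $\Lambda_{n,m}$.

Define a height $\phi\in\Z^2$ on the faces. A step east or south adds $(1,0)$ if it passes over a $\mathsf Y$-edge, and $(0,-1)$ if it passes over an $\mathsf X$-edge. This is consistent because types are conserved at each vertex. The translations $(N,0)$ and $(0,M)$ add the two generators of $\Lambda_{n,m}$ to $\phi$. So $\phi$ stays within a bounded distance of an invertible linear map, and takes each value only finitely often.

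Label a horizontal edge by the height of the face to its south, and a vertical edge by the height of the face to its east. At a turn the south-west and north-east faces have equal heights, so both strands keep their labels. Give a crossing the coordinates $(i,j)$ equal to the height of its south-west face. At this crossing the labels change as
\[
\mathsf X:\ (i,j)\to(i+1,j),\qquad \mathsf Y:\ (i+1,j)\to(i+1,j+1).
\]
No label occurs infinitely often, so every strand has infinitely many crossings in both directions. An $\mathsf X$-strand therefore has a fixed $j$, and visits crossings $(i,j)$, $i\in\Z$, once each and in order. The same holds for a $\mathsf Y$-strand with $i$ and $j$ interchanged.

Now take a staircase of faces made of alternating east and south steps. Every strand meets it exactly once, on an edge labelled by the height of the face being entered. The staircase is invariant under translation by $(NM,-NM)$, which adds $(K+2Nm,-K-2Mn)$ to $\phi$. Along it, the first component of $\phi$ thus increases through all integers and the second decreases through all integers, in unit steps. Hence there is exactly one $\mathsf X$-strand for each $j$ and exactly one $\mathsf Y$-strand for each $i$.

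The coordinates are therefore a bijection from the crossings to $\Z^2$. They carry segments to edges and periods to $\Lambda_{n,m}$, which proves the first claim. The patterns with $K=0$ contribute $\tr t_N(0)^M=d^{\gcd(N,M)}$, because $t_N(0)$ is the cyclic shift.
\end{proof}

\begin{prn}\label{free}
For every vertex model $W$ and every $u\geq0$,
\begin{equation}
f(R(u))=g(\kappa u),\qquad \kappa=\kappa(W). \label{main}
\end{equation}
If $W$ has a thermodynamic limit, then so does $R(u)$.
\end{prn}
\begin{proof}
By (\ref{upper}), (\ref{decomp}) and Lemma \ref{five},
\[
1\leq Z_{N,M}(R(u))\leq d^N+d^{N+M}Z^0_{N,M}(\kappa u)\leq d^N+(2d)^{N+M}e^{NMg(\kappa u)} .
\]
This gives the upper bound, and settles the case $\kappa u=0$. For $\kappa u\geq2$, the term $n=m=0$ of (\ref{decomp}) is $u^{NM}Z_{N,M}(W)$, which gives the matching lower bound.

Let $0<\kappa u<2$. Fix $0<\kappa'<\kappa$, put $z=\kappa'u$, and choose $\epsilon>0$ with $g(z)-\epsilon>\max(0,\log z)$. Cut the $L\times L$ torus open into a square. By Lemma \ref{five}, for large $L$ one of the $4^L$ choices of types on the cut edges is shared by patterns of total weight at least
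\[
4^{-L}e^{L^2g(z)}\geq e^{L^2(g(z)-\epsilon)} .
\]
Fix such an $L$, and call these patterns {\it blocks}. They have common values $n=n_0$ and $m=m_0$. Suppose that $n_0=0$, or $m_0=0$, or the blocks have no crossings. Then the cut edges determine the pattern, whose weight is at most $\max(1,z)^{L^2}$, contrary to the choice of $\epsilon$. So $1\leq n_0,m_0\leq L$ and the blocks contain crossings.

Let $N\geq rL$ and $M\geq sL$ with $r,s\geq1$. Form an $r\times s$ array of arbitrary blocks. Append $N-rL$ columns whose vertical edges all have type $\mathsf Y$, and $M-sL$ rows whose horizontal edges all have type $\mathsf X$. Such a column transmits every horizontal type unchanged, and such a row transmits every vertical type unchanged. The result is a pattern on the $N\times M$ torus with $n=rn_0$, $m=sm_0$ and $K>0$. If
\begin{equation}
\Lambda_{n,m}\subset p\Z\times q\Z \label{fit}
\end{equation}
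for a good pair $(p,q)$, then (\ref{lower}) and (\ref{decomp}) give
\begin{equation}
Z_{N,M}(R(u))\geq c_{N,M}(n,m)z^K\geq e^{rsL^2(g(z)-\epsilon)}\min(1,z)^{NM-rsL^2}. \label{blocks}
\end{equation}
Condition (\ref{fit}) holds when $r=s$ is a multiple of $pq$ and $N=M=rL$. Hence $f(R(u))\geq g(z)-\epsilon$. Letting $\epsilon\to0$ and $\kappa'\to\kappa$ proves (\ref{main}).

If $W$ has a thermodynamic limit, choose a good pair of distinct primes $p,q>L$. Then (\ref{fit}) holds provided that
\[
r\equiv0,\quad sm_0\equiv M\pmod q,\qquad s\equiv0,\quad rn_0\equiv N\pmod p .
\]
Since $n_0$ is invertible modulo $p$ and $m_0$ is invertible modulo $q$, these congruences have solutions with $N/L-pq<r\leq N/L$ and $M/L-pq<s\leq M/L$. Then $rsL^2/NM\to1$, and (\ref{blocks}) bounds the limit inferior over all $N,M$.
\end{proof}

\begin{rek}\label{phase}
The density of crossings is $u\,\partial f/\partial u=(2/\pi)\arcsin(\kappa u/2)$ for $\kappa u<2$. For $\kappa u\geq2$ it equals 1, and the pattern is called {\rm frozen}. Eq.\ (\ref{main}) shows that $\kappa$ can be recovered from the free energy at any single $u>0$, in either phase.
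\end{rek}

\begin{rek}
Let $X$ and $Y$ be copies of $\{1,-1\}$, and take
\[
W(x,y;x',y')=\delta_{x'y'}\exp\left(Jx'(x+y)+hx'\right).
\]
This is the Ising model in a magnetic field. So there is a four-state regular $R$-matrix whose free energy is known exactly when that of the Ising model in a field is known. The same holds for hard squares of activity $\zeta$, with states $\{0,1\}$ and weights $\delta_{x'y'}\zeta^{x'}(1-xx')(1-yx')$.
\end{rek}

For $N\geq2$ the Hamiltonian of (\ref{rmat}) is the periodic nearest-neighbour chain
\begin{equation}
H_N=-G,\qquad G=\sum_{j=1}^NE_{j,j+1}. \label{ham}
\end{equation}
As $G$ has non-negative entries, the eigenvalue of $H_N$ with least real part is the real number $-\rho(G)$. It will be called the ground-state energy.

\begin{rek}
The conserved operators are explicit, and they are not trivial when $\kappa>0$. On states with a single site of type $\mathsf X$, the coefficient of $u^k$ in $\log(t_N(0)^{-1}t_N(u))$ is $G^k/k$ for $1\leq k<N$. This operator moves that site by $k$ places, and it is non-zero because $W$ admits arbitrarily long rows. These $N-1$ conserved operators are thus linearly independent.
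\end{rek}

\begin{prn}\label{gs}
If $W$ has a thermodynamic limit, the ground-state energy per site of (\ref{ham}) converges to $-\kappa(W)/\pi$.
\end{prn}
\begin{proof}
Let a subscript $n$ denote restriction to the states with $n$ sites of type $\mathsf X$. Let $G^0$ be the operator $G$ for the model with $|X|=|Y|=1$ and weight 1. It describes hard-core particles hopping in one direction. By the Jordan-Wigner transformation \cite{lsm}, the eigenvalues of $G^0_n$ are the sums of $n$ distinct solutions of $w^N=(-1)^{n-1}$. Hence
\[
\rho(G^0_n)=\frac{\sin(\pi n/N)}{\sin(\pi/N)} .
\]
Take $M=rN$ in Lemma \ref{factor}. Then $K=kN$ with $k=M-m-rn$, and
\[
\Lambda_{n,m}=\Gamma_{n,k}:=\Z(N-n,-n)+\Z(k,k),
\]
which does not depend on $r$. For $k\geq1$, the coefficient of $u^{kN}$ in the trace of $t_N(u)^M$ over sector $n$ is thus $Z(W;\Gamma_{n,k})$ times its five-vertex value. The shift $t_N(0)$ commutes with $t_N(u)$ and has $t_N(0)^M=I$. So $t_N(u/M)^M\to e^{uG}$ as $r\to\infty$, locally uniformly in $u\in\mathbb C$. Comparing Taylor coefficients gives
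\begin{equation}
\tr G_n^{kN}=Z(W;\Gamma_{n,k})\tr(G^0_n)^{kN}. \label{traces}
\end{equation}
By (\ref{upper}), $Z(W;\Gamma_{n,k})\leq d^{N+2k}\kappa^{kN}$. Therefore $\rho(G_n)\leq d^{2/N}\kappa\,\rho(G^0_n)$ for all $n$, and $\limsup\rho(G)/N\leq\kappa/\pi$.

For $0<\kappa'<\kappa$, take a good pair with $p,q$ coprime. For large $N$, choose $n$ with $q\mid n$, $p\mid N-n$ and $|n-N/2|\leq pq$. When $pq\mid k$, the bound (\ref{lower}) applies to $\Gamma_{n,k}$. Letting $k\to\infty$ through such values in (\ref{traces}) yields $\rho(G_n)\geq\kappa'\rho(G^0_n)$. Thus $\liminf\rho(G)/N\geq\kappa'/\pi$.
\end{proof}

\section{Non-computability and exact-solvability}

One requirement will be placed on the meaning of an exact solution.

\begin{axm}
If a vertex model with rational weights is exactly-solvable, its free energy is computable. If a translation-invariant chain with rational couplings is exactly-solvable, its ground-state energy per site is computable.
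\end{axm}

\begin{rek}
The Axiom asks only that an exact result can be evaluated, with no limit on the time taken. The integrals and series in \cite{bax,lieb,onsager} meet this demand. Nothing is postulated to be unsolvable, and the Axiom is used only in Corollaries \ref{paradox1} and \ref{paradox2}.
\end{rek}

Eq.\ (\ref{sup}) shows that $\kappa(W)$ is lower semicomputable for every rational $W$. The converse is proved in the Appendix.

\begin{prn}\label{tiles}
For every lower semicomputable $\kappa>0$ there is a rational vertex model $W$, having a thermodynamic limit, with $\kappa(W)=\kappa$. When $1<\kappa<2$, the model can be constructed effectively from a program that approximates $\log_2\kappa$ from below.
\end{prn}

\begin{rek}
Hochman and Meyerovitch \cite{hm} proved that the entropies of two-dimensional shifts of finite type are the non-negative {\rm upper} semicomputable numbers. Their theorem counts tilings with free boundaries, and does not apply to the trace of a periodic transfer matrix. Tilings of tori are studied in \cite{gk,jv}, and the growth of their number is raised as a problem in \cite{meyer}. The Appendix uses the standard tools of that literature.
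\end{rek}

\subsection{Vertex models}

\begin{coy}\label{all}
For a real number $f$, the following are equivalent:
\begin{itemize}
\item[(i)] $f$ is lower semicomputable;
\item[(ii)] $f$ is the free energy of a rational vertex model;
\item[(iii)] $f$ is the free energy of a rational Yang-Baxter integrable vertex model that has a thermodynamic limit.
\end{itemize}
\end{coy}
\begin{proof}
Clearly (iii) implies (ii), and (ii) implies (i) by (\ref{sup}). Given (i), choose a rational $\lambda>0$ with $\log\lambda<f$. Then $\kappa=g^{-1}(f-\log\lambda)$ is positive and lower semicomputable. With $W$ from Proposition \ref{tiles}, the model $\lambda R(1)$ has free energy $f$ by Proposition \ref{free}.
\end{proof}

\begin{prn}\label{noncomp}
There is a finite matrix $W$ with non-negative integer entries such that $R(u)=P+uW$ is a regular $R$-matrix with the following properties. The thermodynamic limit exists for all $u\geq0$. The free energy is non-computable for every computable $u>0$. The transition to the frozen phase occurs at a non-computable value of $u$.
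\end{prn}
\begin{proof}
Apply Proposition \ref{tiles} to a non-computable lower semicomputable number, and multiply the weights by a common denominator. The resulting $\kappa$ is still non-computable, and so is the transition point $2/\kappa$. If $u>0$ and $f(R(u))$ were both computable, then $\kappa=g^{-1}(f(R(u)))/u$ would be computable.
\end{proof}

\begin{coy}\label{paradox1}
No definition of exact-solvability that satisfies the Axiom includes all Yang-Baxter integrable vertex models.
\end{coy}

Even a rough estimate of the free energy is out of reach in general.

\begin{coy}
No algorithm, given a rational $W$ with a thermodynamic limit, returns the free energy of $P+\tfrac32W$ to within $1/10$. No algorithm decides whether this integrable model is frozen.
\end{coy}
\begin{proof}
Given a Turing machine, set $\beta_L=3/4$ if it halts within $L$ steps, and $\beta_L=1/4$ otherwise. Proposition \ref{tiles} effectively produces $W$ with $\kappa=2^{3/4}$ if the machine halts, and $\kappa=2^{1/4}$ if it does not. In the first case $3\kappa/2>2$ and $f=\log(3\kappa/2)>0.92$. In the second case $3\kappa/2<2$ and $f<\log2<0.70$. Either algorithm would solve the halting problem.
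\end{proof}

\subsection{Hamiltonians}

Propositions \ref{gs} and \ref{tiles} give the following.

\begin{coy}\label{paradox2}
For every lower semicomputable $\kappa>0$ there is a Yang-Baxter integrable, translation-invariant, nearest-neighbour chain with rational couplings whose ground-state energy per site is $-\kappa/\pi$. In particular the value $-\Omega/\pi$ occurs. No definition of exact-solvability that satisfies the Axiom includes all Yang-Baxter integrable Hamiltonians.
\end{coy}

The Hamiltonians of \cite{links,pozsgay} are self-adjoint, whereas (\ref{ham}) is not. For a failure of this strength the difference is unavoidable. The argument for part (ii) below adapts one used by Friedland \cite{friedland} for symmetric shifts of finite type.

\begin{prn}\label{sharp}
(i) A translation-invariant chain with a self-adjoint nearest-neighbour interaction $h$, having rational entries, has computable ground-state energy per site. (ii) If all transfer matrices $t_N$ of a rational vertex model are normal, then its $\kappa$ is computable.
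\end{prn}
\begin{proof}
(i) Deleting every $L$th bond changes the energy per site by at most $\|h\|/L$, and leaves a finite eigenvalue problem.

(ii) The quantity $\tr(t_N^{\rm T}t_N)^k$ is a partition function on the $N\times2k$ torus in which alternate rows are reflected. It equals $\tr B_k^N$, where the column transfer matrix $B_k$ is rational and independent of $N$. Normality gives
\[
\rho(t_N)^{2k}\leq\tr B_k^N\leq d^N\rho(t_N)^{2k}.
\]
By Remark \ref{radius}, $\kappa\leq\rho(B_k)^{1/2k}\leq d^{1/2k}\kappa$. This determines $\kappa$ to any prescribed accuracy.
\end{proof}

\section{Discussion}

Two ways out of the original paradox are considered in \cite{links}. One is to regard every finite matrix as exactly-solvable. The other is to count a system as integrable only when its conserved operators are explicitly known. Neither affects Proposition \ref{noncomp}. Each $t_N(u)$ is an explicit matrix of integer polynomials, and its spectrum can be computed for every $N$. What cannot be computed is the limit. By Corollary \ref{all}, the Yang-Baxter equation excludes no value of the free energy at all.

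It might be objected that the constant $\kappa$ in (\ref{main}) can be absorbed into the spectral parameter. Doing so makes the coefficients of the $R$-matrix non-computable. Moreover, the tensor product of (\ref{rmat}) with the five-vertex $R$-matrix is again a regular $R$-matrix, with free energy $g(\kappa u)+g(u)$. Its two transition points have the non-computable ratio $\kappa$, which no rescaling of $u$ alters.

The formula (\ref{main}) also shows why the inversion relation method \cite{bax} does not fix the answer. Near the origin $g$ continues to an odd analytic function. The relation $f(u)+f(-u)=0$, suggested by $(I+uE)(I-uE)=I$, therefore holds for every $\kappa$. The method needs a second functional equation, which is normally supplied by crossing symmetry, and no such symmetry was imposed here. Proposition \ref{sharp} gives one sufficient condition for computability, but it makes no use of integrability. It would be of interest to know whether crossing symmetry, together with the Yang-Baxter equation and non-negative weights, gives another.

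\section*{Appendix}

Proposition \ref{tiles} is proved here. Multiplying all weights by a positive rational number multiplies $\kappa$ by that number. So it may be assumed that $\kappa=2^\beta$, with $0<\beta<1$ lower semicomputable. The idea is to build a model whose periodic configurations consist of finite boxes in a blank background. Each box contains a computation certifying that its weight per site is at most $\kappa$.

\medskip\noindent{\it Ingredients.}
Run a program that approximates $\beta$ from below. Let $\beta_L$ be the largest of 0 and the values produced within $L$ steps, so that $\beta_L$ increases to $\beta$. For a word $b\in\{0,1\}^L$, the condition
\begin{equation}
b_1+\dots+b_L\leq\beta_LL \label{accept}
\end{equation}
can be decided in linear space and polynomial time. After enlarging the tape alphabet, there is thus a deterministic one-tape Turing machine $\mathcal M$ with the following behaviour. Given $b$ with its end cells marked, it never leaves the $L$ input cells. It reaches its accepting state, after polynomially many steps, exactly when (\ref{accept}) holds. Thereafter it stays idle.

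Kari and Papasoglu \cite{kp} constructed a finite set $\mathcal A$ of Wang tiles that tiles the plane, admits no periodic tiling, and in which each tile is determined by the colours of any two adjacent sides. If $\mathcal A$ has $a$ colours, it tiles an $L\times T$ rectangle in at least one and at most $a^{L+T}$ ways. Put $\delta=1/(8a)$.

\medskip\noindent{\it The tiles.}
There is one {\it blank tile}, of weight $1/2$, with a special blank colour on all four sides. The remaining tiles are {\it box tiles}. A box tile carries a subset of the flags $\mathsf l,\mathsf r,\mathsf b,\mathsf t$, referring to its west, east, south and north sides. Each of its sides also carries data in five layers.

A flagged side has the blank colour. The colour of an unflagged side is non-blank and consists of the data on that side, together with the status of the flags $\mathsf b,\mathsf t$ for a west or east side, and of $\mathsf l,\mathsf r$ for a south or north side. All combinations obeying the following rules are allowed.

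\begin{enumerate}
\item {\it Aperiodic layer.} The four data form a tile of $\mathcal A$.
\item {\it Row counter.} The west, south, east and north data are bits $x,y,x',y'$ with $x+y=y'+2x'$. Flag $\mathsf l$ forces $x=1$, flag $\mathsf r$ forces $x'=0$, and flag $\mathsf b$ forces $y=0$.
\item {\it Column counter.} This is layer 2 with the horizontal and vertical directions interchanged.
\item {\it Input.} The south and north sides carry the same bit.
\item {\it Computation.} The south and north data are tape symbols, possibly accompanied by a state of $\mathcal M$. The west and east data are empty, or are a state with a direction of motion. A tile does one of three things, with all unused data empty:
\begin{itemize}
\item it copies an unaccompanied symbol from south to north;
\item it has a state on its south side and performs one step of $\mathcal M$, putting the new symbol on the north side and the new state on the side to which the head moves, or on the north side if the head stays;
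\item it has an unaccompanied south symbol, receives an incoming state from exactly one of west and east, and puts both on the north side.
\end{itemize}
Flags $\mathsf l$ and $\mathsf r$ force the corresponding side to be empty. Flag $\mathsf b$ forces the south datum to be the input bit, with end marks given by $\mathsf l$ and $\mathsf r$, accompanied by the initial state if $\mathsf l$ is present and by no state otherwise. Flag $\mathsf t$ forbids a non-accepting state on the north side.
\end{enumerate}

The weight of a box tile has a factor 2 if its input bit is 1, and a factor $\delta$ for each of $\mathsf l,\mathsf b$ that is present. Let $W(x,y;x',y')$ be the total weight of the tiles with these four colours. Then $W$ is rational and effectively constructed, and $Z_{N,M}(W)$ is the total weight of the tilings of the torus.

\medskip\noindent{\it Boxes are finite.}
Lift a tiling of the torus to the plane. A {\it box} is a component of box tiles connected through non-blank sides. All tiles in a maximal horizontal run of a box have the same flags $\mathsf b,\mathsf t$. If $\mathsf t$ is absent, the tiles above them have the same flags $\mathsf l,\mathsf r$ as they do, and so form a maximal run over the same interval. The same holds downwards. A box is therefore a product $J_1\times J_2$ of integer intervals.

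If $J_1$ is infinite, the box meets its translate by $(N,0)$ and so coincides with it, giving $J_1=\Z$. The same applies to $J_2$. The case $J_1=J_2=\Z$ would give a periodic tiling by $\mathcal A$. If $J_1$ is finite, layer 2 writes an integer in $[0,2^{|J_1|})$ on each row of vertical edges, and this integer increases by one from each row to the next. So $J_2\neq\Z$. Layer 3 likewise excludes $J_1=\Z$ with $J_2$ finite. Every box is thus finite, and it embeds in the torus because its translates are disjoint.

Consider a box of width $L$ and height $T$, with input word $b$. Layers 2 and 3 can be filled exactly when $T<2^L$ and $L<2^T$, and then uniquely. The rows of layer 5 are the successive configurations of $\mathcal M$. That layer can be filled exactly when $\mathcal M$ accepts $b$ within $T$ steps, and then uniquely. Hence there are at most $2^La^{L+T}$ filled boxes of this size. By (\ref{accept}), each has weight
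\begin{equation}
2^{T(b_1+\dots+b_L)}\delta^{L+T}\leq\kappa^{LT}\delta^{L+T}. \label{boxweight}
\end{equation}

\medskip\noindent{\it Upper bound.}
Encode a tiling by scanning the sites of the torus in a fixed order. At each site not yet covered, record a letter. This is either the blank tile, or a filled box together with the position of the site within it. The resulting word determines the tiling. No such word is a proper prefix of another, since a word ends exactly when the torus is covered.

Give each letter the value $\nu=\text{weight}/\kappa^{\text{area}}$. By (\ref{boxweight}), the sum of $\nu$ over all letters is at most
\[
\frac1{2\kappa}+\sum_{L,T\geq1}LT\,2^L(a\delta)^{L+T}=\frac1{2\kappa}+\frac49\cdot\frac8{49}<1 .
\]
By Kraft's inequality, the sum over a prefix-free set of words of the product of the values $\nu$ is at most 1. That is, $Z_{N,M}(W)\leq\kappa^{NM}$.

\medskip\noindent{\it Lower bound.}
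For large $L$, take a word with $\lfloor\beta_LL\rfloor$ ones. Since $\mathcal M$ runs in polynomial time, it accepts this word within $T$ steps for some $T$ with $L\leq T<2^L$. So a filled $L\times T$ box with this input exists. Place $\lfloor N/L\rfloor\lfloor M/T\rfloor$ copies of it on the torus, and put blank tiles on the remaining $O(N+M)$ sites. This gives
\[
\liminf_{N,M\to\infty}\frac{\log Z_{N,M}(W)}{NM}\geq\frac{\lfloor\beta_LL\rfloor}{L}\log2+\left(\frac1L+\frac1T\right)\log\delta .
\]
The right side tends to $\beta\log2=\log\kappa$ as $L\to\infty$. Hence the thermodynamic limit exists and $\kappa(W)=\kappa$. \qed

\end{document}
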